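\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\title{Ergodicity of Unate 1D Cellular Automata\\ and Applications to Games and Broadcasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary probabilistic cellular automaton sets $\eta_{t+1}(n)=1$ with probability $\theta(\eta_t(n-1),\eta_t(n))$. Call $\theta$ \emph{unate} if it is nondecreasing or nonincreasing in each argument separately. We prove that every unate rule with positive rates is ergodic. For rules that are nonincreasing in both arguments we characterize ergodicity completely: it fails only when $\theta(0,0)=1$ and $\theta(1,1)=0$. Bresler, Guo and Polyanskiy gave a computer-assisted proof of ergodicity for the NAND gate with small symmetric noise. Our result extends theirs to every two-input gate, every noise level and arbitrary asymmetric channels. The proof adapts an idea of Gray from continuous time and needs no computation.

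As an application, the generalized percolation game on $\Z^2$ has no draws for any nonzero choice of its three parameters. We also study broadcasting on the 2D grid when different nodes may use different gates. Among gate libraries containing wires and constants, we determine exactly which permit broadcasting at small noise. In particular, AND and OR gates together suffice.
\end{abstract}

\tableofcontents

\section{Introduction}

Probabilistic cellular automata (PCA) are a basic model of computation with unreliable parts, and the first question about any of them is whether it forgets its initial state. This paper studies that question in the smallest nontrivial setting, with two states and two neighbors on the line.

Our starting point is the work of Bresler, Guo and Polyanskiy~\cite{BGP}. They developed an algorithm for linear programs with polynomial coefficients in order to search for potential functions, and used it to prove that the noisy NAND automaton is ergodic when the noise is symmetric and small. Such a certificate applies to one family of rules near one point. We give an argument that applies to a full-dimensional class of rules at once.

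\begin{definition}[Elementary PCA]
A \emph{rule} is a function $\theta:\{0,1\}^2\to[0,1]$. Given $\eta_t\in\{0,1\}^\Z$, the associated PCA draws the bits of $\eta_{t+1}$ independently, with
\[
\Pr[\eta_{t+1}(n)=1\mid\eta_t]=\theta\big(\eta_t(n-1),\eta_t(n)\big).
\]
The rule has \emph{positive rates} if $0<\theta<1$ everywhere. It is \emph{ergodic} if there is an invariant measure to which the law of $\eta_t$ converges weakly from every initial distribution.
\end{definition}

\begin{definition}[Unate rule]
A rule is \emph{unate} if each of its two arguments can be assigned a direction, nondecreasing or nonincreasing, in which $\theta$ is monotone for both values of the other argument. It is \emph{antitone} if both directions are nonincreasing.
\end{definition}

A \emph{gate} is a function $\{0,1\}^2\to\{0,1\}$. All sixteen gates except XOR and XNOR are unate. A symmetric rule is unate exactly when $\theta(0,1)$ lies between $\theta(0,0)$ and $\theta(1,1)$.

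\subsection{Results}

\begin{theorem}[Unate rules are ergodic]\label{thm:main}\leavevmode
\begin{enumerate}
\item Every unate rule with positive rates is ergodic.
\item An antitone rule is ergodic if and only if $\theta(0,0)<1$ or $\theta(1,1)>0$.
\end{enumerate}
\end{theorem}

Theorem~3 of~\cite{BGP} treats NAND with a binary symmetric channel $\mathrm{BSC}_\delta$ on the inputs or on the output, for $\delta<\delta_0$. The next statement removes the restrictions on the gate, on the noise level and on the symmetry of the noise. A binary channel is \emph{positive} if all four of its transition probabilities are positive.

\begin{corollary}[All gates, all channels]\label{cor:channels}
Let each site pass its two inputs through binary channels $K_1$ and $K_2$, apply a fixed gate $g$, and pass the result through a binary channel $K_0$, with all channel uses independent. Suppose that $K_0$ is positive, or that both $K_1$ and $K_2$ are positive. Then the PCA is ergodic.
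\end{corollary}

Section~\ref{sec:applications} contains two further results. Theorem~\ref{thm:game} shows that the generalized percolation game of~\cite{BKPR} has no draws on its entire parameter space. Theorem~\ref{thm:broadcast} classifies the gate libraries that permit broadcasting on the 2D grid. It shows that the impossibility results of~\cite{MMP,BGP,NR} depend on all nodes using the same gate.

\subsection{Toy Example of a Unate Rule}\label{sec:toy}

Let each site ignore each of its inputs independently with probability $r>0$ and output the NOR of those that remain. Then
\[
\theta(0,0)=1,\qquad \theta(0,1)=\theta(1,0)=r,\qquad \theta(1,1)=r^2 .
\]
This is the PCA of the bond percolation game, for which~\cite{BKPR} proves ergodicity when $r\ge0.157176$.

Now complement all bits at odd times. In the new variables, a site computes the OR of its remaining inputs at odd times and their AND at even times, so every update is monotone. With probability $r^2$ no input remains. The update is then the constant $0$ at odd times and the constant $1$ at even times. Our proof uses only monotonicity, periodicity and the availability of both constants, so it gives ergodicity for every $r>0$.

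\subsection{Sketch of Main Ideas}

\paragraph{Reduction to Monotone Gates.}
As in the example, complementing bits in a periodic pattern turns a unate PCA into a periodic network of random monotone gates. It is enough to show that the value at each vertex is determined by finitely many gates below it.

\paragraph{Islands.}
We divide each layer into islands and construct a configuration $Z$. On islands of one type, $Z$ is an upper bound for all trajectories, and on islands of the other type it is a lower bound. A vertex between islands of opposite types can always join one of them, since the value $1$ is always an upper bound and the value $0$ is always a lower bound. If the bound is exact on an island, it stays exact on that island forever, however large the island becomes.

\paragraph{Counting Boundaries.}
When two islands of the same type touch, we found an island of the other type between them. With suitable weights, this never increases the density of island boundaries. Runs of constant gates occasionally remove boundaries, so eventually a long window meets only a few islands. The largest of them grew from a single vertex or from a run of constant gates. In either case it is exact with a probability that does not depend on the length of the window. Such long exact intervals cannot coexist with a positive density of undetermined vertices.

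\paragraph{The Role of Periodicity.}
Without periodicity, AND and OR gates can carry a bit arbitrarily far. We split a wire into four, recombine them so as to correct one failure, and iterate. The difficulty is geometric: the wires cannot cross, and all of them must leave from a single vertex. Tubes whose radius grows like $t^{2/3}$ leave enough room.

\subsection{Outline}

Section~\ref{sec:applications} states the applications. Section~\ref{sec:prelim} introduces monotone networks, and Section~\ref{sec:proof} proves that they forget the past. Section~\ref{sec:pca} deduces the results on PCA and games. Section~\ref{sec:broadcast} treats broadcasting and does not depend on Sections~\ref{sec:proof} and~\ref{sec:pca}.

\subsection{Related Literature}

\paragraph{The Positive Rates Problem.}
One-dimensional PCA with positive rates and large alphabets can fail to be ergodic~\cite{Gacs}. For elementary PCA, classical criteria cover much of the parameter space, including the rules with positive rates that are nondecreasing in both arguments. They leave out the rules near NAND and NOR~\cite[Chapter~7]{Toom}. Holroyd, Marcovici and Martin~\cite{HMM} settled the family with $\theta(0,1)=\theta(1,0)=\theta(1,1)\le\theta(0,0)$ by means of a potential function. Further regions were obtained with potentials in~\cite{BGP,BKPR}, and by following the boundaries of a region of agreement as random walks in~\cite{Casse}.

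\paragraph{Gray's Theorem.}
The closest work in method is that of Gray~\cite{Gray}. He proved the positive rates conjecture for attractive or repulsive nearest-neighbor spin systems on $\Z$ in continuous time, allowing periodic rates. The central idea of Section~\ref{sec:proof} is his: edges separate the upper process from the lower process, the edges thin out, and agreement on a short interval persists between them. Part~1 of Theorem~\ref{thm:main} should be viewed as the counterpart of his theorem for parallel two-neighbor updates. We supply a short construction for this setting, which also allows each constant to be missing on half of the layers. Part~2 and Theorem~\ref{thm:game} need this extension, because there some rates vanish.

\paragraph{Broadcasting on the Grid.}
Makur, Mossel and Polyanskiy~\cite{MMP} conjectured that broadcasting on the 2D grid is impossible when all nodes use one gate, and proved this for AND and XOR. The case of an arbitrary common gate was proved for small noise in~\cite{BGP}, and for all noise levels in the recent preprint~\cite{NR}. These results concern symmetric channels. The model with node-dependent gates is mentioned in~\cite{MMP} but not analyzed there. Cirel'son~\cite{Cirelson} constructed a reliable one-dimensional memory from rules that vary in space and time. Our construction is monotone and planar. It is an embedding in the grid of the series-parallel amplification of Moore and Shannon~\cite{MS}.

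\subsection{Future Directions}

We do not prove the full positive rates conjecture for elementary PCA. Rules that are not unate are outside our method, even when they are symmetric. The continuous-time analogue is also open, for certain noisy East models~\cite{GM}.

Our proof gives no useful rate of convergence, and Remark~\ref{rem:rate} explains one obstacle. For this reason we do not obtain impossibility of broadcasting for a common gate with asymmetric channels. Exponential decay of the probability that a vertex depends on a distant layer would imply this for unate gates.

\section{Applications}\label{sec:applications}

\subsection{Percolation Games}

The following game was studied by Bhasin, Karmakar, Podder and Roy~\cite{BKPR}. Each vertex of $\Z^2$ is a trap with probability $p$, a target with probability $q$, and open otherwise. Each edge is a trap with probability $r$. All labels are independent and are known to both players. The players alternately move a token one step right or up. A player who uses a trap edge loses. Otherwise, a player who moves onto a trap loses, and a player who moves onto a target wins. A starting vertex is a \emph{draw} if neither player can force a win.

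\begin{theorem}[No draws]\label{thm:game}
If $p+q+r>0$, then almost surely no vertex is a draw.
\end{theorem}

At $p=q=r=0$ every vertex is a draw, so the hypothesis is necessary. The case $r=0$ is due to~\cite{HMM}. Several regions defined by polynomial inequalities in $(p,q,r)$ are covered in~\cite{BKPR}.

\subsection{Broadcasting of Information on a 2D Grid}

The grid has vertices $(i,j)\in\Z_{\ge0}^2$, with edges directed right and up. Layer $t$ consists of the vertices with $i+j=t$. The origin holds a source bit, and every edge is an independent $\mathrm{BSC}_\delta$ with $0<\delta\le1/2$. A vertex on an axis keeps the bit it receives. Every other vertex applies a gate to its two received bits.

A \emph{library} $\cG$ is a set of gates that contains the constants $0,1$ and the projections $x,y$. A \emph{placement} assigns a gate of $\cG$ to each vertex off the axes. Let $P_t^b$ be the law of layer $t$ when the source bit is $b$. A gate is \emph{affine} if it is affine over $\mathbb{F}_2$.

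\begin{theorem}[Classification of libraries]\label{thm:broadcast}\leavevmode
\begin{enumerate}
\item Suppose that all gates in $\cG$ are affine, or that $\cG\subseteq\{0,1,x,y,x\wedge y\}$, or that $\cG\subseteq\{0,1,x,y,x\vee y\}$. Then every placement satisfies
\[
\TV(P_t^0,P_t^1)\le(t+1)(1-\delta)^t .
\]
\item For every other library there is a placement, not depending on $\delta$, such that
\[
\TV(P_t^0,P_t^1)\ge1-C\delta\qquad\text{for all $t$ and $\delta$},
\]
where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

In this section and the next two, a vertex is a pair $v=(t,n)\in\Z^2$, and $t$ is its \emph{layer}. Its \emph{parents} are $(t-1,n-1)$ and $(t-1,n)$, in this order.

Suppose each vertex $v$ carries a gate $f_v$. A \emph{trajectory started on layer $s$} takes arbitrary values on layer $s$ and satisfies $X(v)=f_v(X(p),X(q))$ at every later vertex $v$, where $p,q$ are the parents of $v$. A vertex is \emph{determined} if, for some earlier layer $s$, all trajectories started on layer $s$ agree at that vertex. The same then holds for every layer before $s$.

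\begin{definition}[Monotone network]\label{def:network}
A \emph{monotone network} is a family of independent random gates $f_{t,n}$, each nondecreasing in both arguments, with the following properties.
\begin{enumerate}
\item[(N1)] The law of $f_{t,n}$ depends only on the parities of $t$ and $n$.
\item[(N2)] There are $\epsilon>0$ and parities $\tau_0,\tau_1$ such that, for $b\in\{0,1\}$ and all $n$,
\[
\Pr[f_{t,n}\equiv b]\ge\epsilon\qquad\text{whenever $t$ has parity $\tau_b$}.
\]
\end{enumerate}
\end{definition}

\section{Monotone Networks Forget the Past}\label{sec:proof}

In this section we prove the following theorem, from which Theorems~\ref{thm:main} and~\ref{thm:game} will follow.

\begin{theorem}\label{thm:network}
In a monotone network, almost surely every vertex is determined.
\end{theorem}

After shifting time, we may assume that $\tau_1$ is odd. Fix an even integer $L\ge12$. Divide every layer into \emph{blocks} $\{kL+1,\dots,kL+L\}$, $k\in\Z$, and give each block of each layer an independent fair coin. Throughout this section, trajectories are started on layer $-1$.

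\subsection{The Island Process}

We assign to every vertex $v$ on the layers $t\ge0$ a bit $Z(v)$ and an \emph{island}. Each island has a fixed \emph{type}, $0$ or $1$, and may contain vertices from many layers. For vertices $u,v$ put
\[
d(u,v)=\begin{cases}
0&\text{if they are in the same island,}\\
1&\text{if their islands have different types,}\\
2&\text{if they are in different islands of the same type.}
\end{cases}
\]
This is the graph distance in a complete bipartite graph on the islands, so it satisfies the triangle inequality.

On layer $0$, the vertex $(0,n)$ founds its own island, and both its type and $Z(0,n)$ equal $n\bmod2$. Layer $t+1$ is built from layer $t$ in two stages.

\paragraph{Update.} Let $v$ be a vertex of layer $t+1$ with parents $p,q$.
\begin{enumerate}
\item[(a)] If $d(p,q)=0$, set $Z(v)=f_v(Z(p),Z(q))$ and put $v$ in the island of its parents.
\item[(b)] If $d(p,q)=1$, set $Z(v)=f_v(Z(p),Z(q))$ and put $v$ in the island of the parent whose type is $Z(v)$.
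\item[(c)] If $d(p,q)=2$, let $v$ found a new island, of the type opposite to that of its parents, and set $Z(v)$ equal to this new type. The gate $f_v$ is not evaluated.
\end{enumerate}
In all three cases,
\begin{equation}\label{eq:geodesic}
d(p,v)+d(v,q)=d(p,q).
\end{equation}

\paragraph{Reset.} This stage takes place only when $t+1$ is odd. Define
\[
N_t(k)=\sum_{n=kL+2}^{kL+L-1}d\big((t,n-1),(t,n)\big).
\]
Block $k$ of layer $t+1$ is \emph{reset} if $N_t(k)\ge5$, its coin shows heads, and all $L$ of its gates are the constant $1$. In that case we discard the update on this block. Its vertices together found one new island of type $1$, and we set $Z=1$ on them.

\medskip
Since $L$ is even, the law of the process is invariant under $n\mapsto n+L$. We say that an island is \emph{exact} on layer $t$ if every trajectory agrees with $Z$ at all vertices of the island on that layer.

\begin{lemma}\label{lem:exact}
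Every trajectory $X$ satisfies $X\le Z$ on islands of type $1$ and $X\ge Z$ on islands of type $0$. An island that is exact on a layer where it is nonempty is exact on all later layers.
\end{lemma}

\begin{proof}
At vertices on layer $0$, and at vertices assigned by (b), by (c) or by a reset, $Z$ equals the type of the island. The inequality is trivial there. Under (a) it passes from the parents to the child because $f_v$ is monotone.

For the second claim, let $I$ be exact on layer $t$, and let $v\in I$ lie on layer $t+1$. Then $v$ was assigned by (a) or (b). Under (a), $X$ and $Z$ agree at both parents, and hence at $v$. Under (b), suppose that $I$ has type $1$. Then $X=Z$ at the parent in $I$, and $X\ge Z$ at the other parent, which has type $0$. Monotonicity gives $X(v)\ge Z(v)=1$, so $X(v)=Z(v)$. Type $0$ is symmetric.
\end{proof}

\subsection{Boundaries Become Sparse}

A \emph{bond} is a pair of adjacent vertices $u,v$ in one layer, and its \emph{weight} is $d(u,v)$. Let $w_t$ be the expected total weight of $L$ consecutive bonds on layer $t$. By periodicity it does not matter which $L$ consecutive bonds are used, and $w_0=L$.

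\begin{lemma}\label{lem:sparse}
$\Pr[N_t(0)\ge5]\to0$ as $t\to\infty$ through even values.
\end{lemma}

\begin{proof}
The two vertices $v,v'$ of a bond on layer $t+1$ have one common parent $p$. Define the \emph{load} of the bond to be $d(v,p)+d(p,v')$, evaluated after the update and before any reset. At that moment the weight of the bond is at most its load, by the triangle inequality.

Each parent--child pair contributes to the load of exactly one bond. By~\eqref{eq:geodesic} and periodicity, the expected total load of $L$ consecutive bonds is therefore $w_t$. For odd $t$ there are no resets, so $w_{t+1}\le w_t$.

Now let $t$ be even, and suppose that block $k$ is reset. The loads of its $L-1$ internal bonds include both terms on the left of~\eqref{eq:geodesic} for every $v=(t+1,n)$ with $kL+2\le n\le kL+L-1$. These loads thus sum to at least $N_t(k)\ge5$. After the reset, the internal bonds have weight $0$, and each of the two bonds at the ends of the block has weight at most $2$. Bonds that touch no reset block are unchanged. Hence
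\[
w_{t+1}\le w_t-(5-4)\Pr[\text{block $0$ is reset}]\le w_t-\tfrac12\epsilon^L\Pr[N_t(0)\ge5].
\]
The last step holds because the gates and coins of layer $t+1$ are independent of $N_t(0)$. Since $w_t\ge0$, the probabilities in the statement are summable over even $t$.
\end{proof}

\subsection{Long Intervals of Agreement}

The key point of the next lemma is that the lower bound does not depend on $L$.

\begin{lemma}\label{lem:long}
There is an even $T$ such that, with probability at least $\epsilon^2/8$, all trajectories agree on some $\lceil(L-1)/5\rceil$ consecutive vertices among $(T,1),\dots,(T,L)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sparse}, choose an even $T$ with $\Pr[N_T(0)\le4]\ge1/2$. Let $\cF$ be the $\sigma$-field generated by the values of $Z$, the islands and the set of reset blocks on layers $0,\dots,T$.

If $N_T(0)\le4$, the island changes at most four times along $(T,1),\dots,(T,L-1)$. So some island contains at least $(L-1)/5>1$ consecutive vertices there. Let $I$ be the leftmost such island and let $b$ be its type. It suffices to prove that, on this event,
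\begin{equation}\label{eq:goal}
\Pr[I\text{ is exact on layer }T\mid\cF]\ge\epsilon^2/4 .
\end{equation}

If $I$ was founded by a reset, it is exact on its first layer, because the gates there are the constant $1$. By Lemma~\ref{lem:exact} it is then exact on layer $T$.

Otherwise $I$ was founded by a single vertex, on a layer $s<T$. Let $s'$ be the element of $\{s,s+1\}$ with parity $\tau_b$, and let $S$ be the set of vertices of $I$ on layer $s'$. The set $S$ is $\cF$-measurable and nonempty, and it meets no reset block. It consists either of the founder or of children of the founder that were assigned by (b). Thus $|S|\le2$ and $Z=b$ on $S$. If $f_v\equiv b$ for all $v\in S$, then $I$ is exact on layer $s'$, and hence on layer $T$.

It remains to bound the conditional probability of this event. Reveal $\cF$ one layer at a time. For a block $B$ that is not reset, we learn only the following about its gates and its coin.
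\begin{itemize}
\item For each $v\in B$ assigned by (a) or (b), we learn the value of $f_v$ at one input. That input is determined by the previous layer.
\item If $B$ lies on an odd layer and the corresponding $N_t(k)$ is at least $5$, we learn that the event ``heads, and all gates of $B$ are the constant $1$'' did not occur.
\end{itemize}
Later layers consult neither these gates nor this coin. So, given $\cF$, the blocks are independent, and each block that is not reset has its original law conditioned on the listed events.

Conditioning on the first item alone keeps the gates and the coin independent. For $v\in S$ it leaves $\Pr[f_v\equiv b]\ge\epsilon$, since the revealed value, if there is one, is $b$. The event in the second item holds whenever the coin shows tails. Therefore
\[
\Pr[f_v\equiv b\text{ for all }v\in S\cap B\mid\cF]\ge\tfrac12\,\epsilon^{|S\cap B|}.
\]
Multiplying over the at most two blocks that meet $S$ gives~\eqref{eq:goal}.
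\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Let $U$ be the set of $n$ for which $(0,n)$ is not determined. Let $G_L$ be the length of the longest interval in $\{1,\dots,L\}\setminus U$. These objects depend only on the gates. Shifting Lemma~\ref{lem:long} down by the even number $T$ gives
\begin{equation}\label{eq:gap}
\Pr[G_L\ge(L-1)/5]\ge\epsilon^2/8\qquad\text{for every even }L\ge12.
\end{equation}

By (N1), consecutive pairs of columns of gates form an i.i.d.\ sequence. So $U$ is stationary and ergodic under the shift by $2$. By the ergodic theorem, almost surely
\[
|U\cap[1,n]|=\rho n+o(n),\qquad\text{where }\rho=\tfrac12\big(\Pr[0\in U]+\Pr[1\in U]\big).
\]
If $\rho>0$, this forces $G_L=o(L)$ almost surely, which contradicts~\eqref{eq:gap}. Hence $U$ is almost surely empty.

By (N1), all vertices on even layers are determined. A vertex on an odd layer has two determined parents, so it is determined as well.
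\end{proof}

\section{Application to Probabilistic Cellular Automata and Games}\label{sec:pca}

\subsection{Reduction to Monotone Gates}

\begin{lemma}\label{lem:gauge}
Let $(g_v)$ be i.i.d.\ random gates and let $\alpha,\beta\in\{0,1\}$. Suppose that $g_v$ is always nondecreasing in its first argument if $\alpha=0$, and always nonincreasing in it if $\alpha=1$. Suppose the same for the second argument and $\beta$. Assume one of the following:
\begin{enumerate}
\item both constant gates have positive probability;
\item $\alpha=\beta=1$ and at least one constant gate has positive probability.
\end{enumerate}
Then almost surely every vertex is determined.
\end{lemma}

\begin{proof}
Put $\sigma(t,n)=\alpha n+\beta(t-n)\bmod2$. For a vertex $v$ with parents $p,q$, define
\[
f_v(x,y)=g_v\big(x\oplus\sigma(p),\,y\oplus\sigma(q)\big)\oplus\sigma(v).
\]
We have $\sigma(v)\oplus\sigma(p)=\alpha$ and $\sigma(v)\oplus\sigma(q)=\beta$, so $f_v$ is nondecreasing in both arguments. Property (N1) is clear, and so is (N2) in the first case. In the second case $\sigma(t,n)=t\bmod2$. A constant gate $g_v\equiv b$ then gives $f_v\equiv b$ on even layers and $f_v\equiv1-b$ on odd layers, so (N2) holds again.

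The map $\eta\mapsto\eta\oplus\sigma$ is a bijection between the trajectories of $(g_v)$ and those of $(f_v)$. Now apply Theorem~\ref{thm:network}.
\end{proof}

\subsection{Ergodicity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\xi_v)$ be i.i.d.\ uniform on $[0,1]$, and set $g_v(x,y)=\mathbf 1\{\xi_v<\theta(x,y)\}$. The trajectories of these gates realize the PCA. Each $g_v$ is monotone in the same directions as $\theta$. It is the constant $1$ with probability $\min\theta$ and the constant $0$ with probability $1-\max\theta$.

For an antitone rule, $\min\theta=\theta(1,1)$ and $\max\theta=\theta(0,0)$. So Lemma~\ref{lem:gauge} applies in part~1, and also in part~2 when $\theta(0,0)<1$ or $\theta(1,1)>0$.

Let $\mu$ be the law of the determined values on layer $0$. Start the PCA on layer $-s$ from any distribution. On any fixed finite window of layer $0$, it agrees with the determined values with probability tending to $1$ as $s\to\infty$. So the law after $s$ steps converges weakly to $\mu$. The transition operator is weakly continuous, so $\mu$ is invariant.

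Finally, if $\theta(0,0)=1$ and $\theta(1,1)=0$, the two constant configurations alternate forever, and the rule is not ergodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:channels}]
We may assume that $\theta$ is not constant, since otherwise the process is i.i.d.\ after one step. Let $\kappa_i:[0,1]\to[0,1]$ be the affine map by which $K_i$ acts on the probability of a $1$. Let $\bar g$ be the multilinear extension of $g$. Then
\[
\theta(x,y)=\kappa_0\big(\bar g(\kappa_1(x),\kappa_2(y))\big),
\]
and neither $g$ nor $\kappa_0$ is constant. Either hypothesis on the channels gives $0<\theta<1$. If $g$ is not XOR or XNOR, then $\bar g$ is monotone in each argument on $[0,1]^2$. So $\theta$ is unate and Theorem~\ref{thm:main} applies.

For XOR and XNOR we use the standard Fourier criterion (see~\cite{Toom,MST}). Write bits as signs. On input $z$, the channel $K_i$ has mean output $a_i+k_iz$, where $|a_i|+|k_i|\le1$. The inequality is strict if $K_i$ is positive. The mean of an updated site is
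\[
h(z,z')=a_0\pm k_0(a_1+k_1z)(a_2+k_2z').
\]
Since $k_0\ne0$, the absolute values of the Fourier coefficients of $h$ sum to some $\lambda<1$.

The transition operator sends $\prod_{n\in A}z_n$ to $\prod_{n\in A}h(z_{n-1},z_n)$. The Fourier $\ell^1$ norm is submultiplicative, so the image has norm at most $\lambda$ whenever $A\ne\emptyset$. Thus each step contracts the norm of the nonconstant part of a local function by a factor $\lambda$. The changes in the constant term are summable, so the iterates converge uniformly to a constant. This is ergodicity.
\end{proof}

\subsection{Absence of Draws}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Identify the board position $(i,j)$ with the vertex $(t,n)=(-i-j,-i)$. The two moves then lead to the two parents. Let the value $1$ mean that the player about to move loses.

A trap has the gate $g_v\equiv0$ and a target has the gate $g_v\equiv1$. At an open vertex, $g_v$ is the NOR of the inputs reached along edges that are not traps, where the empty NOR is $1$. These gates are i.i.d.\ and nonincreasing in both arguments. They are constant with probability $p+q+(1-p-q)r^2>0$. By Lemma~\ref{lem:gauge}, almost surely every vertex is determined.

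Fix a starting vertex, and choose $s$ so that its value does not depend on the layer $s$ steps below it. Consider the two truncated games in which play that reaches this layer is declared a loss for the first player, or for the second player, respectively. Their outcomes are given by the two trajectories that are constant on this layer, so they have the same winner. That player wins even when reaching the layer counts as her loss. Hence she can force a win in the original game.
\end{proof}

\section{Application in Broadcasting of Information on the 2D Grid}\label{sec:broadcast}

In this section we prove Theorem~\ref{thm:broadcast}. We first treat the impossible libraries. We then build a reliable placement from AND and OR, and finally simulate it with any remaining library.

\subsection{Libraries That Cannot Broadcast}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:broadcast}]
\emph{AND and OR libraries.} By symmetry it is enough to treat AND. Let each edge output the constant $1$ with probability $\delta$, the constant $0$ with probability $\delta$, and its input otherwise. Use the same choices for both source bits, and reveal which edges output the constant $1$.

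A vertex $v$ on layer $t$ can depend on the source only if some path from the source to $v$ avoids these edges and uses only inputs that the gates read. Fix one such path. If any edge on it outputs the constant $0$, then $v$ has value $0$ for both source bits. So $v$ depends on the source with probability at most
\[
\Big(\frac{1-2\delta}{1-\delta}\Big)^t\le(1-\delta)^t.
\]
A union bound over the $t+1$ vertices of the layer finishes this case.

\emph{Affine libraries.} Let each edge be \emph{scrambled} with probability $2\delta$, meaning that it adds an independent uniform bit to its input. Given the scrambled set, layer $t$ is an affine function of the source and the added bits. Its two conditional laws are uniform on cosets of the same subspace. They coincide unless some linear functional of layer $t$ has coefficient $1$ on the source and coefficient $0$ on every added bit.

Let $V_t$ be the space of all linear functionals on layer $t$. Given $V_s$, pull it back through the linear parts of the gates to a space $W$ of functionals of the edge outputs entering layer $s$. Keep the functionals whose coefficients vanish on the scrambled edges, and pull these back to obtain a space $V_{s-1}$ on layer $s-1$. If the two conditional laws differ, then $V_0\ne\{0\}$.

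There are $\dim W$ edges whose coefficients are linearly independent on $W$, and they can be chosen before the scrambling at this step is revealed. Each of them that is scrambled lowers the dimension by one. Hence
\[
\E[\dim V_{s-1}\mid V_s]\le(1-2\delta)\dim V_s .
\]
It follows that $\TV(P_t^0,P_t^1)\le\E[\dim V_0]\le(t+1)(1-2\delta)^t$.
\end{proof}

\subsection{Tubes}

We now use the coordinates $t=i+j$ and $x=i-j$, so the parents of $(t,x)$ are $(t-1,x\pm1)$. Let $\gamma$ be a real function with slope at most $1$ in absolute value. Its \emph{track} consists of the vertices $(t,x_t)$, where $x_t$ is the unique integer in $(\gamma(t)-1,\gamma(t)+1]$ with the parity of $t$. The difference $x_{t+1}-x_t$ is odd and less than $3$ in absolute value, so the track is a directed path.

\begin{definition}
A \emph{tube} over $[t_0,t_1]$, where $t_0$ is an integer and $t_1$ is an integer or $\infty$, consists of Lipschitz functions $c$ and $r\ge10$, its \emph{center} and \emph{radius}, such that
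\[
|c'|\le r^{-1/2}\quad\text{and}\quad|r'|\le r^{-1/2}\qquad\text{almost everywhere}.
\]
It contains the vertices with $t_0<t\le t_1$ and $|x-c(t)|\le r(t)$. Its \emph{input} and \emph{output} are the vertices of the track of $c$ at times $t_0$ and $t_1$. Its \emph{cost} is $\int_{t_0}^{t_1}r^{-2}$. It is \emph{admissible} if $r\ge100$ and the cost is at most $1$.
\end{definition}

\begin{lemma}\label{lem:split}
There is an absolute constant $M\ge1600$ with the following property. An admissible tube with $t_1-t_0>400$ contains four disjoint tubes over $[t_0+200,t_1-200]$, called its \emph{branches}, such that:
\begin{enumerate}
\item their radii are at most $r/10$;
\item at each finite endpoint, their centers are $c-75$, $c-25$, $c+25$ and $c+75$;
\item each branch can be cut at integer times into at most $M$ pieces, and each piece has length one or is admissible.
\end{enumerate}
\end{lemma}

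\begin{proof}
Let $s_0=t_0+200$ and $s_1=t_1-200$. Define
\[
u(t)=\min\big\{r(t),\ (1000+t-s_0)^{2/3},\ (1000+s_1-t)^{2/3}\big\},
\]
omitting the last term if $t_1=\infty$. Then $u\ge100$, with equality at the finite endpoints, and $|u'|\le u^{-1/2}$ almost everywhere.

The branches have radius $u/10$ and centers $c+\lambda u$, for $\lambda\in\{\pm\frac14,\pm\frac34\}$. They are disjoint and lie in the original tube. Their centers and radii have slopes at most $2u^{-1/2}\le(u/10)^{-1/2}$, so they are tubes. The cost of each is at most
\[
100\Big(1+2\int_0^\infty(1000+s)^{-4/3}\,ds\Big)=160 .
\]

Consider a unit interval with integer endpoints on which the radius of a branch is somewhere below $100$. The radius is at most $101$ throughout it, so its cost is at least $101^{-2}$. There are thus at most $160\cdot101^2$ such intervals, and we make each one a piece.

On the remaining runs the radius is at least $100$, and each unit interval costs at most $10^{-4}$. Cut each run greedily into pieces of cost at most $1$. Every piece except the last of its run costs at least $1/2$. So the total number of pieces is bounded by an absolute constant.
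\end{proof}

\subsection{Reliable Wires from AND and OR}

We use a fault model that is more general than edge noise. Each vertex is \emph{faulty} independently with probability at most $\phi$. A faulty vertex may take any value, and every other vertex applies its gate to the values of its parents.

\begin{lemma}\label{lem:wire}
Let $\phi\le1/(24M^3)$. Every finite admissible tube contains a circuit of AND, OR and projection gates, not depending on $\phi$, with the following property. Outside a failure event of probability at most $2M\phi$, its output equals its input. The failure event depends only on which vertices of the circuit are faulty.
\end{lemma}

\begin{proof}
For a tube of length at most $400$, and for a piece of length one, copy the bit along the track of the center. This circuit fails if one of its vertices is faulty. A longer tube receives a circuit in three parts.

\emph{Splitting.} During the first $200$ steps, follow the tracks of four curves whose offsets from $c$ move linearly from $0$ to $-75,-25,25,75$. Every vertex on these tracks copies a predecessor on one of them.

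\emph{Transport.} In each branch given by Lemma~\ref{lem:split}, build the circuits of its pieces recursively and connect them in series. The recursion terminates, because the maximum radius falls by a factor of $10$ at each level and admissible tubes have radius at least $100$.

\emph{Merging.} Let $e_1,\dots,e_4$ be the outputs of the branches, from left to right. During the next $100$ steps, move the offsets $-75,-25$ linearly to $-50$, and the offsets $25,75$ linearly to $50$. Each vertex on these tracks takes the AND of its predecessors along the tracks, of which it has one or two. During the last $100$ steps, move the offsets $\pm50$ to $0$ and use OR in the same way. Without faults, the output is
\begin{equation}\label{eq:amplify}
(e_1\wedge e_2)\vee(e_3\wedge e_4).
\end{equation}

All the splitting and merging curves have slope at most $1$. Their tracks stay inside the tube and use at most $1600\le M$ vertices in total. Declare the circuit failed if one of these vertices is faulty, or if at least two branches contain a failed piece. If it has not failed, at least three of the $e_k$ equal the input, and so does~\eqref{eq:amplify}.

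The four branches are disjoint, so they fail independently. By induction, the failure probability is at most
\begin{equation}\label{eq:recursion}
M\phi+6\,(M\cdot2M\phi)^2\le2M\phi.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:tree}
There is a placement of AND, OR and projection gates with the following property for all $\phi\le1/(24M^3)$. For every $t$, some function of finitely many vertices on layers at least $t$ equals the source bit with probability at least $1-(2M+200)\phi$.
\end{lemma}

\begin{proof}
Take the tube over $[200,\infty)$ with $c=0$ and $r(t)=(800+t)^{2/3}$. Its cost is $3/10$, so it is admissible, and it avoids the axes. Copy the source to its input along a path of $200$ steps.

In an infinite admissible tube, carry out the splitting and transport steps of Lemma~\ref{lem:wire}. The last piece of each branch is again an infinite admissible tube, and we treat it in the same way. This produces a $4$-ary tree of infinite tubes. Give projection gates to all unused vertices.

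Define the depth-$0$ estimate of an infinite tube to be the value at its input. Define its depth-$m$ estimate by~\eqref{eq:amplify}, where $e_k$ is the depth-$(m-1)$ estimate of the last piece of branch $k$. Define failure as before. Induction on $m$, using~\eqref{eq:recursion}, shows that the depth-$m$ estimate equals the input outside an event of probability at most $2M\phi$. This estimate reads only vertices on layers at least $200m$. The initial path adds at most $200\phi$ to the error probability.
\end{proof}

\subsection{General Libraries}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:broadcast}]
Suppose first that every gate of $\cG$ is nondecreasing. The only such gates are $0,1,x,y$, AND and OR, so $\cG$ contains both AND and OR. Use the placement of Lemma~\ref{lem:tree}, and call a vertex faulty if one of its incoming edges flips. Then $\phi=2\delta$.

Otherwise $\cG$ contains a gate $h$ that is not nondecreasing and a gate $g$ that is not affine. They may be the same gate. For a suitable constant value of one input, $h$ negates the other input. Also, each of AND and OR is obtained from $g$ by negating some of its inputs and possibly its output.

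We simulate the placement of Lemma~\ref{lem:tree} on a stretched grid. Send the vertex $(i,j)$ to
\[
(1,1)+i\,(10,1)+j\,(1,10),
\]
and copy the source to $(1,1)$. Replace a horizontal edge that starts at the image point $Q$ by the path that takes five steps right, one step up, and five steps right. Treat vertical edges symmetrically. These paths meet only at their endpoints, and they carry projection gates.

To negate the bit on a horizontal path, place $h$ at $Q+(7,1)$ if it negates its left input, or at $Q+(5,1)$ if it negates its lower input. Put the required constant at the other parent, which is $Q+(7,0)$ or $Q+(4,1)$ respectively. That parent lies on no path and on neither axis. Vertical paths are symmetric.

Proceeding layer by layer, put $g$ or a projection at each image point and negate its incoming paths as needed. Each image point then holds the value of the simulated vertex, up to a known negation. Call a simulated vertex faulty if any edge into a vertex of its incoming paths flips. These events are independent and have probability at most $\phi=44\delta$. The two initial edges add at most $2\delta$ to the error probability.

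In both cases, for small $\delta$ and every $t$, Lemma~\ref{lem:tree} gives an estimate of the source bit with error probability $O(\delta)$. The estimate is a function of layer $t$ and of later noise, which is independent of layer $t$ and the source. By data processing, $\TV(P_t^0,P_t^1)\ge1-O(\delta)$. Enlarging $C$ makes the bound trivial for the remaining values of $\delta$.
\end{proof}

\begin{remark}\label{rem:rate}
Represent each edge as outputting each constant with probability $\delta$ and its input otherwise. A noisy AND, OR or projection is then a random monotone gate satisfying (N2) with $\epsilon=\delta^2$. For any $T$, apply Lemma~\ref{lem:wire} to a tube of length $T$ and constant radius $\max\{100,\sqrt T\}$. Its output depends on the layer $T$ steps earlier with probability $1-O(\delta)$, uniformly in $T$. So monotonicity and (N2) alone imply no decay rate, and any quantitative form of Theorem~\ref{thm:network} must use (N1).
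\end{remark}

\end{document}
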